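\documentclass[a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{Lemma}{Lemma}
\newtheorem{Theorem}[Lemma]{Theorem}
\newtheorem{Corollary}[Lemma]{Corollary}

\newcommand{\K}{\mathbb{K}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\OK}{\mathcal{O}}
\newcommand{\Nm}{\mathcal{N}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Rep}{\mathcal{R}}
\newcommand{\one}{\mathbf{1}}

\title[Prime denominators in real quadratic fields]{A Short Proof of Diophantine Approximation with Prime Denominators in Real Quadratic Number Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Vaughan showed that for irrational $\alpha$ the inequality $\|\alpha p\|\le p^{-1/4+\varepsilon}$ has infinitely many solutions in primes $p$. Baier and Mazumder found an analog for real quadratic fields of class number 1, subject to a Diophantine hypothesis which Baier and Molla later removed. We give a short proof of this analog which needs no such hypothesis. It uses no sieve, no Dirichlet approximation and no counting of solutions to congruences. Instead, we choose the size of the primes so that a single application of Poisson summation shows the type I sums to be negligible and reduces the type II sums to their diagonal. The proof extends to every class number.
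\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}

\subsection{History}
For which $\tau>0$ does every irrational $\alpha$ admit infinitely many fractions $a/p$ with $p$ prime and $|\alpha-a/p|\le p^{-1-\tau+\varepsilon}$? Vinogradov obtained $\tau=1/5$, Vaughan \cite{Vau} obtained $\tau=1/4$, and a series of further improvements led to Matom\"aki's $\tau=1/3$ in \cite{Ma}. Harman \cite{Har} studied the question in $\mathbb{Q}(i)$, and Baier and Technau \cite{BT} did so in imaginary quadratic fields of class number 1.

Baier and Mazumder \cite{BM} treated real quadratic fields. Here approximation is measured against the norm of the denominator, so that Vaughan's $1/4$ becomes $1/8$. They combine Harman's sieve with Dirichlet's approximation theorem for number fields and arrive at a system of congruences. Its solutions are counted by means of Hooley's work on roots of quadratic congruences, which gives the full exponent only for so-called good pairs. Baier and Molla \cite{BMo} proved a function field analog using Vaughan's identity. In \cite[section 12]{BMo} they also simplified the counting step of \cite{BM} and thereby removed the restriction to good pairs. The argument of \cite{BM} with this modification is the simplest earlier proof known to us.

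Larger exponents are available by other means. Baier, Mazumder and Technau \cite{BMT} reached $7/44$ with a lower bound sieve (see \cite[Remark 1]{BDM} for the extension to all pairs), and Baier, Das and Molla \cite{BDM} reached $1/6$ under the Riemann Hypothesis for Hecke $L$-functions. Our purpose is not a new exponent but a much shorter proof of the exponent $1/8$.

\subsection{Notations}
\begin{itemize}
\item Let $d>1$ be square-free. The field $\K=\mathbb{Q}(\sqrt d)$ has ring of integers $\OK$, discriminant $D$ and real embeddings $\sigma_1,\sigma_2$, where $\sigma_1$ is the identity. Except in the appendix, its class number is 1.

\item We multiply and divide in $\R^2$ coordinatewise and identify $k\in\K$ with $(\sigma_1(k),\sigma_2(k))$. Real parameters act as scalars. Thus $\OK$ is a lattice in $\R^2$.

\item For $v=(v_1,v_2)\in\R^2$ we put
$$
|v|:=\max\{|v_1|,|v_2|\},\qquad \Nm(v):=|v_1v_2|,\qquad \|v\|:=\min_{p\in\OK}|v-p|.
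$$
Then $|uv|\le|u||v|$. If $k\in\OK\setminus\{0\}$, then $\Nm(k)\ge1$, and hence $|k|\ge 1$ and $|1/k|\le|k|$. For $Y\ge1$, there are $O(Y^2)$ elements $k\in\OK$ with $|k|\le Y$.

\item We write $e(y):=\exp(2\pi iy)$ and $\psi(v):=e\big((v_1-v_2)/\sqrt D\big)$.

\item Let $\rho>1$ be the first coordinate of the fundamental unit. Multiplying $m$ by this unit multiplies $|m_1/m_2|$ by $\rho^2$. Hence every non-zero principal ideal has a generator $m$ with
\begin{equation}\label{balanced}
\rho^{-1}\sqrt{\Nm(m)}\le|m_i|\le\rho\sqrt{\Nm(m)}\quad\mbox{for } i=1,2.
\end{equation}
The set $\Rep$ consists of one such generator for each of these ideals.

\item Arithmetic functions are defined on the non-zero ideals of $\OK$, and $\alpha(n)$ means $\alpha((n))$. We denote Dirichlet convolution by $*$, the M\"obius and von Mangoldt functions by $\mu$ and $\Lambda$, and the constant function 1 by $\one$. We put $\ell(\mathfrak a):=\log\Nm(\mathfrak a)$, where $\Nm(\mathfrak a)$ is the ideal norm. Thus $\one*\Lambda=\ell$.

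\item We fix $x=(x_1,x_2)\in\R^2\setminus\K$. Implied constants may depend on $\K$, $\varepsilon$ and fixed smooth functions.
\end{itemize}

\subsection{Main result}
We shall prove the following.

\begin{Theorem}\label{main}
Let $\K$ be a real quadratic field of class number 1, and let $\varepsilon>0$. Suppose that $(x_1,x_2)\in\R^2$ is not of the form $(\sigma_1(\theta),\sigma_2(\theta))$ with $\theta\in\K$. Then infinitely many non-zero prime ideals $\mathfrak p$ have a generator $q$ such that, for a suitable $p\in\OK$,
$$
\left|x_i-\frac{\sigma_i(p)}{\sigma_i(q)}\right|\le\Nm(\mathfrak p)^{-1/2-1/8+\varepsilon}\quad\mbox{for } i=1,2.
$$
\end{Theorem}

The main result of Baier and Mazumder \cite[Theorem 5]{BM} assumes in addition that $d\equiv3\bmod4$ and that $(x_1,x_2)$ is ``$\eta$-good'' for some $\eta>0$. It has $\nu=(1/8-\eta)/(1+2\eta)$ in place of $1/8$, and $\nu=1/8$ if the pair is $\eta$-good for all $\eta>0$. Since $\nu\le1/8$, Theorem \ref{main} contains all cases of that result.

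Apart from Fourier inversion and Poisson summation, we quote two classical facts. The first is that an ideal $\mathfrak a$ has $O_\delta(\Nm(\mathfrak a)^\delta)$ divisors for every $\delta>0$. The second is Landau's prime ideal theorem (see \cite{Lan}),
\begin{equation}\label{PIT}
\sum_{\Nm(\mathfrak p)\le Y}\log\Nm(\mathfrak p)\sim Y\quad\mbox{as } Y\to\infty.
\end{equation}

Let us indicate where the simplification comes from. We look for primes $q$ with $|q_1|\asymp|q_2|\asymp X$. Rather than approximating $x$ by an element of $\K$, we choose $X$ so that the multiples $kx$, with $|k|$ up to almost $X^{3/4}$, are well spaced modulo $\OK$. This range contains \emph{every} frequency $k$ that occurs in the type I and type II sums. All non-zero frequencies are then negligible (Corollary \ref{orth}), and so the counting problem of \cite{BM} and \cite{BMo} never arises. Moreover, we sum over elements with compactly supported weights, so that there are no infinite sums over units and no tails to cut off.

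Several ingredients are borrowed. The identity in section \ref{secVaughan} is Vaughan's, and its use for this problem, with the Fourier variable merged into one of the bilinear variables, goes back to \cite{Vau}. It was applied to ideals in \cite{BMo}. Smoothing and Poisson summation were used in \cite{BT} and \cite{BM}, and the generators \eqref{balanced} and the unfolding \eqref{unfold} are as in \cite{BM}. Lemma \ref{spacing} adapts the familiar proof of Khintchine's observation \cite{Khi} that only rational numbers are singular. The mean square in subsection \ref{secCS} is handled as in the usual proof of the large sieve inequality by a smooth majorant.

\section{Smoothed setup}
We may assume that $0<\varepsilon<1/20$. Let $X$ be large and set
$$
H:=X^{1/4-3\varepsilon}.
$$
Fix a smooth, compactly supported function $g:\R^2\to[0,1]$ with $g(v)=1$ for $|v|\le2\rho$. Put
$$
w(v):=g(\log|v_1|,\log|v_2|)
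$$
if $v_1v_2\ne0$, and $w(v):=0$ otherwise. Then $w$ is also smooth and compactly supported, and
\begin{equation}\label{support}
w(q/X)\neq0\quad\Longrightarrow\quad|q_1|\asymp|q_2|\asymp X.
\end{equation}
By \eqref{balanced},
\begin{equation}\label{plateau}
w(q/X)=1\quad\mbox{if } q\in\Rep \mbox{ and } X^2<\Nm(q)\le4X^2.
\end{equation}

For $v\in\R^2$ and an arithmetic function $\alpha$, define the finite sums
$$
E(v):=\sum_{h\in\OK\setminus\{0\}}g(h/H)\psi(hv),\qquad
\T(\alpha):=\sum_{q\in\OK\setminus\{0\}}\alpha(q)w(q/X)E(qx).
$$
The ideal divisors of $(q)$ correspond bijectively to the factorizations $q=mn$ with $m\in\Rep$ and $n\in\OK$. Therefore
\begin{equation}\label{unfold}
\T(\alpha*\beta)=\sum_{m\in\Rep}\alpha(m)\sum_{h\in\OK\setminus\{0\}}g(h/H)\sum_{n\in\OK\setminus\{0\}}\beta(n)w(mn/X)\psi(nhmx).
\end{equation}

We shall see that $E(qx)$ is close to $-1$ unless $\|qx\|$ is small. Cancellation in $\T(\Lambda)$ therefore produces the primes we want, and our task is to prove the following.

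\begin{Theorem}\label{smooth}
We have $\T(\Lambda)\ll X^{2-\varepsilon}$ for all $X$ in some sequence tending to infinity.
\end{Theorem}

\section{Choosing $X$}
The assumption $x\notin\K$ enters only through the next lemma.

\begin{Lemma}\label{spacing}
There are infinitely many $Q\in\mathbb N$ such that $\|kx\|\ge Q^{-1-\varepsilon}$ for all $k\in\OK$ with $0<|k|\le Q$.
\end{Lemma}

\begin{proof}
Otherwise, for every large $Q\in\mathbb{N}$ we can write $k_Qx=p_Q+r_Q$ with $k_Q,p_Q\in\OK$, $0<|k_Q|\le Q$ and $|r_Q|<Q^{-1-\varepsilon}$. For large $Q$,
$$
|k_{Q+1}p_Q-k_Qp_{Q+1}|=|k_Qr_{Q+1}-k_{Q+1}r_Q|\le3Q^{-\varepsilon}<1,
$$
so the element of $\OK$ on the left is zero. Hence $p_Q/k_Q$ is eventually equal to a fixed $\theta\in\K$. But then
$$
|x-\theta|=|r_Q/k_Q|\le|r_Q||k_Q|\le Q^{-\varepsilon}
$$
for all large $Q$, which gives the contradiction $x=\theta$.
\end{proof}

From now on, $Q$ is a large integer as in Lemma \ref{spacing}, and $X$ is defined by
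$$
Q=X^{3/4-2\varepsilon}.
$$
Since $Q^{1+\varepsilon}\le QX^{\varepsilon}$, we obtain
\begin{equation}\label{spaced}
X^{3/4}\|kx\|\ge X^{\varepsilon}\quad\mbox{for all } k\in\OK \mbox{ with } 0<|k|\le Q.
\end{equation}

\section{Poisson summation}
The lattice $\OK$ has the basis $1$, $\omega:=(D+\sqrt D)/2$ and covolume $\sqrt D$. If $v=a+b\omega$ with real scalars $a,b$, then $\psi(v)=e(b)$ and $\psi(\omega v)=e(a+bD)$. Thus $\psi(nv)=1$ for all $n\in\OK$ precisely when $v\in\OK$. In other words, $\OK$ is its own dual, and Poisson's formula for a Schwartz function $F$ reads
$$
\sum_{n\in\OK}F(n)=\sum_{p\in\OK}\hat F(p),\quad\mbox{where}\quad\hat F(y):=\frac1{\sqrt D}\int_{\R^2}F(u)\psi(-uy)\,du.
$$

\begin{Lemma}\label{decay}
Fix a smooth, compactly supported function $f$ on $\R^2$. If $t,v\in\R^2$ satisfy $|t|\ll X$ and $|t_i|\cdot\|v\|\gg X^\varepsilon$ for $i=1,2$, then
$$
\sum_{n\in\OK}f(n/t)\psi(nv)\ll X^{-10}.
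$$
\end{Lemma}

\begin{proof}
Put $A:=12/\varepsilon$. We have $\hat f(y)\ll|y|^{-A}$ and $|t(p-v)|\gg X^\varepsilon|p-v|/\|v\|$. By Poisson's formula, the sum in question equals
$$
\Nm(t)\sum_{p\in\OK}\hat f\big(t(p-v)\big)\ll X^{2-A\varepsilon}\sum_{p\in\OK}\left(\frac{\|v\|}{|p-v|}\right)^A.
$$
In the last sum, there are $O(1)$ terms with $|p-v|\le1$, and each is at most 1. The other terms add up to $O(1)$ because $\|v\|\ll1$ and $A>2$.
\end{proof}

Taking $v=kx$ and using \eqref{spaced}, we get the orthogonality relation on which the proof rests.

\begin{Corollary}\label{orth}
Let $f$ be as in Lemma \ref{decay}, and let $X^{3/4}\ll|t_i|\ll X$ for $i=1,2$. Then
$$
\sum_{n\in\OK}f(n/t)\psi(nkx)\ll X^{-10}\quad\mbox{for all } k\in\OK \mbox{ with } 0<|k|\le Q.
$$
\end{Corollary}

\section{Vaughan's identity for ideals}\label{secVaughan}
For an arithmetic function $\alpha$, write $\alpha=\alpha^\flat+\alpha^\sharp$, where $\alpha^\flat$ is supported on ideals of norm at most $X^{1/2}$ and $\alpha^\sharp$ on the remaining ideals. Put $\lambda:=\mu^\flat*\Lambda^\flat$. Then
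$$
\Lambda^\sharp=\mu*\one*\Lambda^\sharp=\mu^\flat*\ell-\lambda*\one+\mu^\sharp*(\one*\Lambda^\sharp).
$$
We split $\lambda*\one=\lambda^\flat*\one+\lambda^\sharp*\one^\sharp+\lambda^\sharp*\one^\flat$. The functions $\Lambda^\flat$ and $\lambda^\sharp*\one^\flat$ are supported on norms at most $X^{3/2}$, whereas by \eqref{support} only norms $\asymp X^2$ occur in $\T$. Hence
\begin{equation}\label{vaughan}
\T(\Lambda)=\T(\mu^\flat*\ell)-\T(\lambda^\flat*\one)-\T(\lambda^\sharp*\one^\sharp)+\T\big(\mu^\sharp*(\one*\Lambda^\sharp)\big).
\end{equation}
Both $|\lambda|$ and $\one*\Lambda^\sharp$ are at most $\one*\Lambda=\ell$. So each term on the right has the form $\T(\alpha*\beta)$ with $|\alpha|,|\beta|\le1+\ell$. We say that such a sum is
\begin{itemize}
\item of \emph{type I} if $\alpha=\alpha^\flat$ and $\beta\in\{\one,\ell\}$,
\item of \emph{type II} if $\alpha=\alpha^\sharp$ and $\beta=\beta^\sharp$.
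\end{itemize}
The first two terms in \eqref{vaughan} are of type I, and the last two are of type II.

\section{Treatment of the type II sums}\label{secII}
We show that every type II sum satisfies
\begin{equation}\label{typeII}
\T(\alpha*\beta)\ll X^{2-\varepsilon}.
\end{equation}

\subsection{Separating the variables}
Split $\alpha$ and $\beta$ into pieces supported on norms in $(M^2,4M^2]$ and $(M_1^2,4M_1^2]$, respectively, where $M$ and $M_1$ run over the numbers $2^jX^{1/4}$ with $j=0,1,2,\dots$. By \eqref{support}, only the $O(\log X)$ pairs with $MM_1\asymp X$ contribute. Let $\alpha,\beta$ now denote one such pair of pieces. As $\alpha*\beta=\beta*\alpha$, we may suppose that $M\le M_1$, so that
$$
X^{1/4}\le M\ll X^{1/2}.
$$
In \eqref{unfold} we then have $|m_1|\asymp|m_2|\asymp M$ by \eqref{balanced}. By \eqref{support}, we may restrict $n$ to $|n|\le CX/M$ for a suitable constant $C\ge 1$. In these ranges, $\alpha(m),\beta(n)\ll\log X$.

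Fourier inversion, applied to $g$, provides an integrable function $G$ such that for $v_1v_2\neq0$,
$$
w(v)=\int_{\R^2}G(\xi)\chi_\xi(v)\,d\xi,\quad\mbox{where}\quad\chi_\xi(v):=e(\xi_1\log|v_1|+\xi_2\log|v_2|).
$$
We insert this into \eqref{unfold}, use $\chi_\xi(mn/X)=\chi_\xi(m)\chi_\xi(n/X)$ and collect the terms with $hm=k$. This gives
\begin{equation}\label{separated}
\T(\alpha*\beta)\ll(\log X)\sup_{\xi\in\R^2}\ \sum_{|n|\le CX/M}|S_\xi(n)|,
\end{equation}
where
$$
S_\xi(n):=\sum_{k\in\OK\setminus\{0\}}\gamma_k\psi(nkx),\qquad
\gamma_k:=\sum_{\substack{h\in\OK,\ m\in\Rep\\ hm=k}}g(h/H)\alpha(m)\chi_\xi(m).
$$
If $\gamma_k\ne0$, then $|k|\ll HM\ll QX^{-\varepsilon}$, and in particular $|k|\le Q/2$. By the divisor bound, $\gamma_k\ll X^\varepsilon$ uniformly in $\xi$.

\subsection{Applying Cauchy--Schwarz}\label{secCS}
Put $L:=CX^{3/4}\ge CX/M$. Enlarging the range of $n$ and opening the square, we find that
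$$
\sum_{|n|\le CX/M}|S_\xi(n)|^2\le\sum_{n\in\OK}g(n/L)|S_\xi(n)|^2=\sum_{k,k'}\gamma_k\overline{\gamma_{k'}}\sum_{n\in\OK}g(n/L)\psi\big(n(k-k')x\big).
$$
Here $|k-k'|\le Q$. By Corollary \ref{orth} with $t=(L,L)$, the terms with $k\ne k'$ contribute $O(Q^4X^{2\varepsilon-10})=O(1)$. The terms with $k=k'$ contribute $O\big(L^2(HM)^2X^{2\varepsilon}\big)$. Hence, by the Cauchy--Schwarz inequality, the sum over $n$ in \eqref{separated} is
$$
\ll\frac XM\cdot LHMX^{\varepsilon}\ll X^{2-2\varepsilon}.
$$
Adding up the $O(\log X)$ pairs of pieces proves \eqref{typeII}.

\section{Bounding the type I sums}\label{secI}
For a type I sum, \eqref{unfold} contains $O(X)$ pairs $(m,h)$, all with $1\ll|m_i|\ll X^{1/4}$ and $|h|\ll H$. Fix such a pair and put $t:=X/m$ and $k:=hm$. Then $X^{3/4}\ll|t_i|\ll X$. Also $0<|k|\ll X^{1/2}$, so that $|k|\le Q$. According as $\beta=\one$ or $\beta=\ell$, the weight $\beta(n)w(mn/X)$ equals
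$$
w(n/t)\qquad\mbox{or}\qquad w(n/t)\log\Nm(t)+\tilde w(n/t),
$$
where $\tilde w(v):=w(v)\log\Nm(v)$. Both $w$ and $\tilde w$ are smooth, compactly supported and zero near the coordinate axes. By Corollary \ref{orth}, the sum over $n$ in \eqref{unfold} is therefore $O(X^{-10}\log X)$. Hence every type I sum satisfies
\begin{equation}\label{typeI}
\T(\alpha*\beta)\ll1.
\end{equation}

\section{Conclusion and unsmoothing}\label{secEnd}
Theorem \ref{smooth} follows from \eqref{vaughan}, \eqref{typeII} and \eqref{typeI}. To deduce Theorem \ref{main}, let $X$ be a large member of our sequence, and suppose that every prime element $q$ with $w(q/X)\ne0$ satisfies $\|qx\|\ge X^\varepsilon/H$.

For these $q$, Lemma \ref{decay} with $f=g$, $t=(H,H)$ and $v=qx$ gives $1+E(qx)\ll X^{-10}$, and so $\Re E(qx)\le-1/2$. By \eqref{plateau} and \eqref{PIT}, the contribution of the prime elements to $\Re\T(\Lambda)$ is at most
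$$
-\frac12\sum_{X^2<\Nm(\mathfrak p)\le4X^2}\log\Nm(\mathfrak p)\le-X^2.
$$
The other terms of $\T(\Lambda)$ have $(q)=\mathfrak p^j$ with $j\ge2$, and hence $\Nm(\mathfrak p)\ll X$. There are $O(X\log X)$ such ideals of norm $\ll X^2$. Each has $O(1)$ generators $q$ with $w(q/X)\ne0$, because by \eqref{support} the quotient of two of them is a bounded element of $\OK$. Since $E(v)\ll H^2\le X^{1/2}$ for all $v$, these terms contribute $O(X^{3/2}\log^2X)$. Altogether $|\T(\Lambda)|\gg X^2$, contrary to Theorem \ref{smooth}.

Consequently, there are a prime element $q$ with $|q_1|\asymp|q_2|\asymp X$ and an element $p\in\OK$ with $|qx-p|<X^{\varepsilon}/H=X^{-1/4+4\varepsilon}$. Dividing by $q$, we get
$$
\left|x-\frac pq\right|\ll X^{-5/4+4\varepsilon}\ll\Nm(q)^{-5/8+2\varepsilon}.
$$
For large $X$, the left-hand side is thus at most $\Nm(q)^{-5/8+3\varepsilon}$. As $\Nm(q)\asymp X^2\to\infty$, infinitely many prime ideals $(q)$ arise. Replacing $\varepsilon$ by $\varepsilon/3$ completes the proof of Theorem \ref{main}. \qed

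\section{Appendix -- Arbitrary class number}
Theorem \ref{main} holds for real quadratic fields of any class number $r$, the ideals $\mathfrak p$ being principal. An extension of this kind was anticipated in \cite{BM}. We list the changes needed in our proof.

Fix integral ideals $\mathfrak c_1,\dots,\mathfrak c_r$ representing the ideal classes. Every non-zero ideal of $\OK$ is uniquely of the form $m\mathfrak c_j^{-1}$ with $1\le j\le r$ and $m\in\Rep\cap\mathfrak c_j$. It divides $(q)$ precisely when $q=mn$ with $n\in\mathfrak c_j^{-1}$. So \eqref{unfold} becomes
$$
\T(\alpha*\beta)=\sum_{j=1}^r\ \sum_{m\in\Rep\cap\mathfrak c_j}\alpha(m\mathfrak c_j^{-1})\sum_{h\in\OK\setminus\{0\}}g(h/H)\sum_{n\in\mathfrak c_j^{-1}\setminus\{0\}}\beta(n\mathfrak c_j)w(mn/X)\psi(nhmx).
$$
The lattice $\mathfrak c_j^{-1}$ contains $\OK$, so its dual is contained in $\OK$. Hence Lemma \ref{decay} and Corollary \ref{orth} hold, with the same proofs, for sums over $n\in\mathfrak c_j^{-1}$. The variables $m$, $h$ and $k=hm$ still lie in $\OK$. Further, $\Nm(m\mathfrak c_j^{-1})\asymp\Nm(m)$, and $\ell(n\mathfrak c_j)$ differs from $\log\Nm(n)$ by a constant. Thus sections \ref{secII} and \ref{secI} apply to each $j$ separately, and Theorem \ref{smooth} remains true.

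In section \ref{secEnd}, we use the prime ideal theorem for ideal classes \cite{Lan}, by which the sum in \eqref{PIT}, restricted to principal $\mathfrak p$, is asymptotic to $Y/r$. The bound $-X^2$ becomes $-X^2/r$, and the rest is unchanged.

\begin{thebibliography}{99}

\bibitem{BDM} S. Baier, S. Das and E. A. Molla, \emph{Diophantine approximation with prime denominator in quadratic number fields under GRH}, arXiv:2312.02628.

\bibitem{BM} S. Baier and D. Mazumder, \emph{Diophantine approximation with prime restriction in real quadratic number fields}, Math. Z. (2021); arXiv:2005.13408.

\bibitem{BMT} S. Baier, D. Mazumder and M. Technau, \emph{On the distribution of $\alpha p$ modulo one in quadratic number fields}, Unif. Distrib. Theory 16 (2021); arXiv:2104.13170.

\bibitem{BMo} S. Baier and E. A. Molla, \emph{Diophantine approximation with prime denominator in real quadratic function fields}, arXiv:2302.01717.

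\bibitem{BT} S. Baier and M. Technau, \emph{On the distribution of $\alpha p$ modulo one in imaginary quadratic number fields with class number one}, J. Th\'eor. Nombres Bordeaux 32 (2020), 719--760.

\bibitem{Har} G. Harman, \emph{Diophantine approximation with Gaussian primes}, Q. J. Math. 70 (2019), 1505--1519.

\bibitem{Khi} A. Khintchine, \emph{\"Uber eine Klasse linearer diophantischer Approximationen}, Rend. Circ. Mat. Palermo 50 (1926), 170--195.

\bibitem{Lan} E. Landau, \emph{\"Uber Ideale und Primideale in Idealklassen}, Math. Z. 2 (1918), 52--154.

\bibitem{Ma} K. Matom\"aki, \emph{The distribution of $\alpha p$ modulo one}, Math. Proc. Cambridge Philos. Soc. 147 (2009), 267--283.

\bibitem{Vau} R. C. Vaughan, \emph{On the distribution of $\alpha p$ modulo 1}, Mathematika 24 (1977), 135--141.

\end{thebibliography}

\end{document}
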